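\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{An Elementary Proof of Levy's Theorem on the McMullen Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levy's theorem says that a tame isospectral family of rational maps over a global function field is trivial if one of its multipliers is transcendental. It implies that multipliers determine a generic map of degree $d$ up to finitely many choices in characteristic greater than $d$. We give a short proof made of two counting arguments. The pigeonhole principle shows, in any characteristic, that the separable members of a nontrivial isospectral family are postcritically finite. Counting the zeros of a logarithmic derivative shows that a tame map with a transcendental multiplier is not. No rigid analysis, Berkovich spaces or canonical heights are needed, and the first argument alone gives generic finiteness in every characteristic.
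\end{abstract}

\section{Introduction}

Let $\varphi$ be a rational function of degree $d\geq 2$ over an algebraically closed field $k$, and write $\varphi^n$ for its $n$th iterate. The \textbf{multiplier} at a fixed point of $\varphi^n$ is the derivative of $\varphi^n$ in a local coordinate there. There are $d^n+1$ such points, counted with multiplicity, and a point is multiple exactly when its multiplier is $1$. Let $\Lambda_n(\varphi)$ be the list of elementary symmetric functions of these $d^n+1$ multipliers.

The maps of degree $d$ form an irreducible affine variety $\Rat_d$ of dimension $2d+1$, and their conjugacy classes form an irreducible variety $\M_d$ of dimension $2d-2$. Each $\Lambda_n$ is a morphism on $\M_d$, and all of these objects are defined over the prime field~\cite{Sil}. We ask how much is lost by the \textbf{McMullen map}
$$\tau_n=\Lambda_1\times\cdots\times\Lambda_n.$$
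(Its fibers are unchanged if $\Lambda_n$ is formed from the points of formal period $n$ only.) The following is Theorem 1.1 of Levy~\cite{Lev}, where the characteristic is assumed to be $0$ or greater than $d$.

\begin{thm}\label{generic}
In any characteristic, and for all large $n$, there is a proper closed subset of $\M_d$ on whose complement $\tau_n$ has finite fibers.
\end{thm}

Infinite fibers come from families along which no multiplier moves.

\begin{defn}
A \textbf{family} is a morphism $t\mapsto\varphi_t$ from an irreducible curve $C$ over $k$ to $\Rat_d$. It is \textbf{isospectral} if every $\Lambda_n$ is constant on it, and \textbf{trivial} if the induced morphism $C\to\M_d$ is constant. A separable map is \textbf{postcritically finite}, or PCF, if each of its critical points has finite forward orbit.
\end{defn}

Over $\mathbb{C}$, McMullen~\cite{McM} showed that a nontrivial isospectral family consists of PCF maps, and concluded from Thurston's rigidity theorem that they are Latt\`es maps. Ji and Xie~\cite{JX} have reproved his theorem using homoclinic orbits and Berkovich dynamics. In characteristic $p$ there are further isospectral families, such as $z^{2p}+tz^p+\lambda z$ with $\lambda$ fixed. Levy excludes these by a condition on ramification.

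\begin{defn}\label{tame}
Let $K$ be a complete algebraically closed non-archimedean field of residue characteristic $p\geq0$. A nonconstant $\varphi\in K(z)$ is \textbf{tame} if $p$ divides none of its local degrees at open disks. Explicitly, for all $A,B\in\PGL_2(K)$, the reduction of $A\varphi B$, with common factors cancelled, either is constant or has no ramification index divisible by $p$. A map over a global function field is tame if it is tame at every place.
\end{defn}

\begin{rem}\label{iterate}
Tameness is automatic if $p=0$ or $p>\deg\varphi$. It is also preserved by composition. Indeed, given $\psi$ and $B$, write $\psi B=P/Q$, where a coefficient of $Q$ of largest absolute value equals $1$. Cancel the corresponding coefficient of $P$ by subtracting a multiple of $Q$, and then rescale $P$. This produces $A_1$ such that $A_1\psi B$ has nonconstant reduction. The reduction of $A\varphi\psi B$ is then the composite of those of $A\varphi A_1^{-1}$ and $A_1\psi B$, and ramification indices multiply.
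\end{rem}

Case (a) of the next statement contains Levy's main theorem \cite[Theorem 1.12]{Lev}, in which every member of the family is assumed to be tame.

\begin{thm}\label{main}
Consider an isospectral family over $k$ with a multiplier that is transcendental over the prime field. Suppose that either
\begin{enumerate}
\item[(a)] $k$ is the algebraic closure of a global function field and some member of the family is tame, or
\item[(b)] the characteristic of $k$ is $0$ or greater than $d$.
\end{enumerate}
Then the family is trivial.
\end{thm}

As McMullen and Levy do, we pass through PCF maps. The theorem is the combination of two propositions.

\begin{prop}\label{pcf}
In any characteristic, every separable member of a nontrivial isospectral family is PCF.
\end{prop}

\begin{prop}\label{fatou}
If $\varphi\in K(z)$ is tame of degree at least $2$ and has a multiplier $\lambda$ with $0<|\lambda|<1$, then $\varphi$ is not PCF.
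\end{prop}

The main simplification is in Proposition~\ref{pcf}. Levy's argument chooses a place with a repelling cycle, uses B\'ezivin's theorem on the density of repelling points, and invokes a theorem of Baldassarri to move infinitely many of them analytically over one disk. It then bounds the degrees of the functions $t\mapsto\varphi_t^n(c(t))$, for a critical point $c$, by the Riemann--Hurwitz formula, which requires these functions to be separable in $t$. We obtain the degree bound directly. A critical point with infinite orbit can return to itself at only finitely many parameters, and at each of them two very close returns cannot occur in quick succession. The passage from bounded degree to triviality is McMullen's argument, which also appears in~\cite{DeM,DF,Lev}.

There are related arguments in the literature. Over $\mathbb{C}$, Proposition~\ref{pcf} also follows from the approximation of Lyapunov exponents by Gauthier, Okuyama and Vigny~\cite{GOV}, together with Baker's theorem on canonical heights~\cite{Bak}. Our degree bound concerns an orbit made entirely of integral points; see~\cite{CHT} for the harder problem of showing that an orbit contains only finitely many. Fan, Nie and Wang \cite[Lemma 4.1]{FNW} make a similar choice of one good time in a short interval, to control the returns of several critical points at a single place.

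Proposition~\ref{fatou} is due to Benedetto, Ingram, Jones and Levy \cite[Theorem 1.5]{BIJL}, who state it for $p=0$ or $p>d$ and prove it on the Berkovich line; see also Rivera-Letelier~\cite{RL}. Levy quotes its consequence for tame PCF maps. We include a proof that carries out their idea of counting critical points using only the factorization of a rational function.

We now deduce Theorem~\ref{generic}, as well as the finiteness of the set of exceptional spectra \cite[Corollary 1.14]{Lev}. The equations $\tau_n(\varphi)=\tau_n(\psi)$ define a descending chain of closed subschemes of $\Rat_d\times\Rat_d$ over the prime field, which stabilizes at some index $n_0$. Any two points of an irreducible variety lie on an irreducible curve in it. So for $n\geq n_0$, over every algebraically closed field of the given characteristic,
\begin{quote}
$(*)$\quad two nonconjugate maps in the same irreducible component of a fiber of $\tau_n$ on $\Rat_d$ belong to a nontrivial isospectral family.
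\end{quote}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $n\geq n_0$. It is enough to show that the image of $\tau_n$ has dimension $2d-2$. For this we may enlarge $k$ so that it contains an element $u$ transcendental over the prime field. The map
$$\psi(z)=u+\frac{uz^d}{z+1}$$
has a simple pole, so it is separable. It sends the critical point $0$ to $u$, and it sends a rational function of $u$ with a pole of order $e\geq1$ at $u=\infty$ to one with a pole of order $1+(d-1)e>e$. Hence $\psi$ is not PCF. By $(*)$ and Proposition~\ref{pcf}, a component through $\psi$ of its fiber in $\Rat_d$ lies in a single conjugacy class, and so has dimension at most $3$. By the theorem on dimensions of fibers, the image has dimension at least $(2d+1)-3$.
\end{proof}

\begin{cor}\label{spectra}
In characteristic $0$ or greater than $d$, and for $n\geq n_0$, only finitely many fibers of $\tau_n$ on $\M_d$ are infinite.
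\end{cor}

\begin{proof}
By Chevalley's theorem, the points with infinite fiber form a constructible set defined over the prime field. If this set is infinite, then over some algebraically closed extension of $k$ it has a point with a transcendental coordinate. The fiber in $\Rat_d$ above that point contains infinitely many conjugacy classes, so one of its components contains two. Now $(*)$ gives a nontrivial isospectral family with a transcendental multiplier, contrary to Theorem~\ref{main}(b).
\end{proof}

These arguments give no value for $n_0$, and they do not settle Levy's conjecture that the exceptional families in Corollary~\ref{spectra} are all Latt\`es. For generic maps more is known: by a longer computation with degenerating two-cycles, Zhang~\cite{Zha} shows that $\tau_2$ is birational onto its image in characteristic other than $2$, and sketches the case of characteristic $2$. That result does not control the special fibers, which are the subject of Theorem~\ref{main}.

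Section~\ref{proof} proves the two propositions and then Theorem~\ref{main}. It uses none of the dynamical results discussed above.

\section{Proof}\label{proof}

\begin{proof}[Proof of Proposition~\ref{pcf}]
Take an isospectral family over $C$ with a separable member that is not PCF, and let $\varphi\in k(C)(z)$ be its generic member. We will show that the family is trivial.

We are free to replace $C$ by its normalization in a finite extension of $k(C)$. The critical points of a map $P/Q$ are the zeros of $P'Q-PQ'$, viewed as a binary form of degree $2d-2$. This form is nonzero for the given member, hence for $\varphi$, and we may assume that it splits over $k(C)$. Every critical point of the given member is then a specialization of a critical point of $\varphi$. Finite orbits specialize to finite orbits, so $\varphi$ has a critical point $c$ with infinite orbit.

After a further extension, choose $c_1,c_2$ with $\varphi(c_2)=c_1$ and $\varphi(c_1)=c$. The three points are distinct because $c$ is not periodic. Removing finitely many points from $C$ does not affect triviality, so we may conjugate the family to have
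$$1\longmapsto 0\longmapsto\infty=c.$$
Let $Z$ be the union of the cycles of $\varphi$ with multiplier $0$. Each of them contains a critical point, so $Z$ is a finite subset of $\PP^1(k(C))$, and $\infty\notin Z$. Shrink $C$ so that the elements of $Z\cup\{\infty\}$ have distinct values at every $t\in C$. Write $C=X\setminus S$, with $X$ a smooth projective curve and $S$ a set of $s$ points. The iterates
$$x_n=\varphi^n(\infty),\qquad n\geq1,$$
are pairwise distinct rational functions on $X$.

\medskip
\emph{Step 1: on $C$, the functions $x_n$ omit the values $0$, $1$ and $\infty$.}
Otherwise $\varphi_t^m(\infty)=\infty$ for some $t\in C$ and $m\geq1$. This fixed point has multiplier $0$, since $\infty$ is critical. The fixed points of $\varphi^m$ with multiplier $0$ lie in $Z$, so they specialize to distinct finite fixed points of $\varphi_t^m$ with multiplier $0$. Thus $\varphi_t^m$ has more fixed points with multiplier $0$ than $\varphi^m$ does. Such fixed points are simple, so this contradicts $\Lambda_m(\varphi_t)=\Lambda_m(\varphi)$.

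\medskip
\emph{Step 2: the degrees of the $x_n$ are bounded.}
Let $t\in S$ and $1\leq j\leq s$. The map $\varphi^j$ is continuous on $\PP^1(k(X))$ for the topology defined by $\ord_t$, and $\varphi^j(\infty)\neq\infty$, so it is bounded near $\infty$. There are finitely many pairs $(t,j)$, so there is a single $b\geq0$ such that, for all of them and all $y\in k(X)$,
$$\ord_t y<-b\quad\Longrightarrow\quad\ord_t\varphi^j(y)\geq-b.$$
Hence, at a given $t\in S$, at most one of the $s+1$ functions $x_n,\ldots,x_{n+s}$ has a pole of order greater than $b$. As $S$ has only $s$ points, one of these functions has no such pole on $S$. By Step 1 it has no poles elsewhere, so its degree is at most $sb$.

Every $x_n$ with $n>s$ therefore equals $\varphi^j(y)$ for some $0\leq j\leq s$ and some $y$ of degree at most $sb$. The degree of a sum, product or quotient of two functions on $X$ is at most the sum of their degrees. This bounds $\deg\varphi^j(y)$ independently of $n$.

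\medskip
\emph{Step 3: the family is trivial.}
By Steps 1 and 2, the divisor of $x_n$ is supported on $S$ and has bounded coefficients, so it belongs to a finite list. If $x_n$ is nonconstant, it takes the value $1$ somewhere, necessarily on $S$. A function is determined by its divisor and a point where it equals $1$. Since the $x_n$ are distinct, all but finitely many of them are therefore constant. The relations $\varphi_t(x_n)=x_{n+1}$ for large $n$ now show that any two maps $\varphi_t$ agree at infinitely many points of $k$. So they are equal.
\end{proof}

We turn to Proposition~\ref{fatou}. For $a\in K$ and $r\geq0$, let $D(a,r)$ be the closed disk $|z-a|\leq r$; a single point counts as a disk. For nonzero $g\in K(z)$, let $N(g,D)$ be the number of zeros minus the number of poles of $g$ in $D=D(a,r)$, with multiplicity. Factoring $g$ into linear terms shows that
\begin{equation}\label{slope}
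|g(z)|=\text{const}\cdot|z-a|^{N(g,D)}\quad\text{when $|z-a|$ is slightly larger than $r$.}
\end{equation}

\begin{lem}\label{count}
If $f\in K(z)$ is tame and $N(f,D)\neq0$, then $N(f'/f,D)=-1$.
\end{lem}

\begin{proof}
Translate so that $D=D(0,r)$. Write $f=\gamma\prod(z-\alpha_i)^{m_i}$ and $m=N(f,D)$, and choose an annulus $r<|z|<r'$ containing no $\alpha_i$. For $\rho$ in this annulus, a constant multiple of $f(\rho z)$ reduces to $z^m$. By tameness, $m$ has absolute value $1$ in $K$.

For $z$ in the annulus, we have $|1/(z-\alpha_i)-1/z|<1/|z|$ if $\alpha_i\in D$, and $|1/(z-\alpha_i)|<1/|z|$ otherwise. Since $f'/f=\sum m_i/(z-\alpha_i)$, it follows that
$$\left|\frac{f'(z)}{f(z)}-\frac mz\right|<\frac1{|z|}.$$
So $|f'(z)/f(z)|=1/|z|$ on the annulus, and \eqref{slope} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fatou}]
Let $f$ be an iterate of $\varphi$ having a fixed point with multiplier $\lambda$. It is tame by Remark~\ref{iterate}. By the chain rule, it suffices to find a critical point of $f$ with infinite orbit.

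The given fixed point is simple, so there is another. Move them to $\infty$ and $0$ respectively. Then
$$f(z)=\lambda^{-1}\prod_i(z-\alpha_i)^{m_i},\qquad\sum_i m_i=1,$$
where the $\alpha_i$ are the distinct finite zeros and poles. One of them is $0$, and there is another because $\deg f\geq2$. Conjugating by a scaling, we arrange that $\max|\alpha_i|=1$. For $|z|>1$ we then have $|f(z)|=|z|/|\lambda|>|z|$. So it is enough to find a critical point $c$ with $1<|f(c)|<\infty$.

We first cover the set where $|f|\leq1$ by small disks. For $a\in K$ and $r>0$, put
$$H(a,r)=|\lambda|^{-1}\prod_i\max(r,|a-\alpha_i|)^{m_i}.$$
This is continuous in $r$, and does not change when $a$ is replaced by another point of $D(a,r)$. Let $a$ be a zero of $f$. Then $H(a,r)\to0$ as $r\to0$, while $H(a,r)=r/|\lambda|>1$ for $r\geq1$. Let $r_a<1$ be the largest radius with $H(a,r_a)=1$, and put $D_a=D(a,r_a)$, so that $H(a,r)>1$ for all $r>r_a$. These disks have three properties.
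\begin{enumerate}
\item $N(f,D_a)>0$. Indeed, $H(a,r)=(r/r_a)^{N(f,D_a)}$ for $r$ slightly larger than $r_a$.
\item Any two are equal or disjoint. If $D_a$ meets $D_b$ and $r_a\leq r_b$, then $H(a,r_b)=H(b,r_b)=1$, which forces $r_a=r_b$.
\item $|f(z)|>1$ if $z\in K$ lies in none of them and is not a pole. To see this, let $a$ be a zero nearest to $z$, and let $r=|z-a|>r_a$. Replacing each $|z-\alpha_i|$ by $\max(r,|z-\alpha_i|)$ in the product for $|f(z)|$ affects only factors with $m_i<0$. Hence $|f(z)|\geq H(z,r)=H(a,r)>1$.
\end{enumerate}

To the disks $D_a$, add a one-point disk for each finite pole of $f$ outside them. We obtain $q$ disjoint disks of radius less than $1$ inside $D(0,1)$, on each of which $N(f,\cdot)\neq0$. They cover all the $\alpha_i$, two of which are at distance $1$, so $q\geq2$. Also $N(f,D(0,1))=1$.

By Lemma~\ref{count}, $N(f'/f,\cdot)=-1$ on each of the $q$ disks and on $D(0,1)$ itself. In the part of $D(0,1)$ outside the $q$ disks, the zeros of $f'/f$ therefore outnumber its poles by $q-1>0$. Any such zero $c$ is a critical point of $f$ and is not a pole, and $|f(c)|>1$ by the third property.
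\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda$ be a multiplier of the family that is transcendental over the prime field $k_0$. Take an absolute value on $k_0(\lambda)$ that is trivial on $k_0$ and has $0<|\lambda|<1$. Extend it to $k$, and let $K$ be the completion. Its residue characteristic is the characteristic of $k$. Some member of the family is tame over $K$, by hypothesis in case (a) and by Remark~\ref{iterate} in case (b). This member is separable, being tame, and it is not PCF, by Proposition~\ref{fatou}. By Proposition~\ref{pcf}, the family is trivial.
\end{proof}

\end{document}
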